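\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\boE}{\mathcal{E}}
\DeclareMathOperator{\Supp}{Supp}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Entropy, drift and growth in free solvable and lamplighter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Vershik asked for which groups and generating sets a random walk can attain equality in Guivarc'h's inequality between entropy, drift and growth. We answer this question for free solvable groups, of any rank and derived length, and for lamplighter groups over $\Z^d$: the inequality is strict for every word distance and every symmetric, finitely supported, generating measure with positive drift. The proof needs no description of the geodesics. We show that the walk creates, at a small cost in probability, lamp configurations that are long compared with the information they carry. For derived length at least three, we rely on a counting result: balls grow exponentially up to a polynomial factor.
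\end{abstract}
\maketitle

\section{Main results}

Let $\Gamma$ be a group with a finite symmetric generating set $S$. Write $|g|$ for the word length and $\beta(n)$ for the number of elements of length at most $n$. Let $\mu$ be a finitely supported probability measure on $\Gamma$. We assume that it is \emph{admissible}, i.e., that its support generates $\Gamma$ as a semigroup; this support may be unrelated to $S$. Let $X_n=g_1\dotsm g_n$ be the random walk with independent increments of law $\mu$. Its entropy, its drift and the growth rate of the group are
\[
 h=\lim \frac{H(X_n)}{n},\qquad \ell=\lim \frac{\E|X_n|}{n},\qquad v=\lim\frac{\log\beta(n)}{n},
\]
where $H$ is the Shannon entropy. At time $n$ the walk is spread over about $e^{hn}$ elements, inside a ball with about $e^{\ell vn}$ elements. This is Guivarc'h's fundamental inequality~\cite{Gui}
\[
 h\leq \ell v.
\]
When $\ell=0$, both sides vanish. When $\ell>0$, equality means that multiplying independent random elements produces as many elements as the ball contains, up to subexponential factors. Vershik~\cite{Ver} asked for which groups, generating sets and measures this happens.

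Equality holds for the simple random walk on a free group, and for suitable walks on free products of finite groups, see~\cite{MM}. In hyperbolic groups, it forces the Green distance to be proportional to the word distance up to a bounded error~\cite{BHM}, and Gou\"ezel, Math\'eus and Maucourant~\cite{GMM} proved that the group must then be virtually free. Dussaule and Gekhtman~\cite{DG} obtained strictness for a class of relatively hyperbolic groups. These proofs use negative curvature to pass from an equality between rates to a pointwise estimate.

We are interested in the classical amenable groups on which symmetric walks have positive drift. These are the lamplighter groups $A\wr\Z^d$ with $d\geq3$ of Kaimanovich and Vershik~\cite{KV}, and the free solvable groups, which are among the main examples of~\cite{Ver}. See~\cite{Ers} for the orders of growth of drift and entropy in wreath products. In these groups, even for the standard generators, word length involves a travelling salesman or Steiner tree problem, so one cannot expect to decide the question by computing $h$, $\ell$ and $v$. To our knowledge it has remained open. Our main theorem answers it for all generating sets.

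\begin{thm}\label{thm:main}
Let $\Gamma$ be a finitely generated free solvable group, or a wreath product $A\wr\Z^d$ with $A$ finitely generated abelian. Endow $\Gamma$ with any word distance. Every symmetric admissible probability measure on $\Gamma$ with finite support and positive drift satisfies
\[
 h<\ell v.
\]
\end{thm}

\begin{rmk}
Symmetry cannot simply be dropped. In $(\Z/2)\wr\Z$, let $t$ generate $\Z$, let $a$ switch the lamp at the origin, and take $S=\{t,at\}^{\pm1}$. Then $v=\log2$. Give mass $q/2$ to each of $t$ and $at$, and mass $(1-q)/2$ to each of their inverses. Then $\ell=|2q-1|$ and $h=|2q-1|\log 2$.
\end{rmk}

Theorem~\ref{thm:main} follows from two more general statements. Let $A$ be an abelian group. We say that $\Gamma$ is a \emph{lamp group over $B$} if it is a finitely generated subgroup of $A\wr B$ whose projection to $B$ is onto and has nontrivial kernel.

\begin{thm}\label{thm:Zd}
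Let $\Gamma$ be a lamp group over $\Z^d$, with a word distance. Let $\mu$ be symmetric, admissible and finitely supported, with $\ell>0$. Then $h<\ell v$.
\end{thm}

\begin{thm}\label{thm:exp}
Let $B$ be an amenable group of exponential growth that surjects onto $\Z$. Let $\Gamma$ be a lamp group over $B$, with a word distance, such that the kernel of $\Gamma\to B$ contains an element of infinite order. Let $\mu$ be symmetric, admissible and finitely supported. Then $h<\ell v$.
\end{thm}

The second statement relies on the following estimate, in which no random walk appears.

\begin{thm}\label{thm:growth}
Let $\Gamma$ be a lamp group over a group of exponential growth, with a word distance. There exists $C$ such that $e^{vn}\leq\beta(n)\leq (n+2)^Ce^{vn}$ for all $n$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Theorems~\ref{thm:Zd} and~\ref{thm:exp}]
As $\ell>0$, the group is not abelian. Wreath products are covered by Theorem~\ref{thm:Zd}. Let $\Gamma=F/F^{(c)}$, where $F$ is free of rank $k\geq2$ and $c\geq2$. The Magnus embedding~\cite{Mag} realizes $\Gamma$ as a subgroup of $\Z^k\wr B$ projecting onto $B=F/F^{(c-1)}$. The kernel is nontrivial and torsion-free. If $c=2$, then $B=\Z^k$ and Theorem~\ref{thm:Zd} applies. If $c\geq3$, then $B$ is solvable and surjects onto $\Z\wr\Z$, so Theorem~\ref{thm:exp} applies.
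\end{proof}

Let us comment on the proofs. If $h=\ell v$, no modification of $X_n$ can improve its ratio of entropy to length. We contradict this by modifying a geodesic word for $X_n$ near the places where the walk did something unusual. Recording these places costs entropy, but amenability of the base keeps this cost low.
\begin{itemize}
\item Over $\Z^d$, the walk fills a cube of volume $V$ with random lamps with probability $e^{-o(V)}$. We show that a word producing such a dense configuration wastes a length proportional to $V$.
\item To recover this length, one has to cut the geodesic and reconnect the loose ends. For an arbitrary generating set, the geodesic might cross the cube too many times for this to be affordable. In that case we spread the crossings apart and use them to store additional information.
\item Over a base of exponential growth, crossings cannot be translated cheaply. Theorem~\ref{thm:growth} replaces this step: it allows us to cut the geodesic at a logarithmic cost, without reconnecting it.
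\end{itemize}
Making sparse local changes, whose entropy $\eta\log(1/\eta)$ beats their cost $C\eta$, is an idea from Kesten's pattern theorem for self-avoiding walks~\cite{Kes63}. Bounding corrections to exponential growth through a decodable concatenation is also classical for self-avoiding walks~\cite{HW}.

We do not prove that the gap is uniform over the measures with a given support. We also do not know whether some other amenable group carries a symmetric, admissible, finitely supported walk with $h=\ell v>0$.

Section~\ref{sec:general} sets up the notation and the comparison criterion. Section~\ref{sec:dense} deals with dense configurations, and Section~\ref{sec:Zd} proves Theorem~\ref{thm:Zd}. Theorems~\ref{thm:growth} and~\ref{thm:exp} are proved in Section~\ref{sec:exp}, which depends only on Section~\ref{sec:general}.

\section{General properties of words and entropy in lamp groups}\label{sec:general}

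\subsection{Lamp groups}
An element $g$ of $A\wr B$ consists of a finitely supported configuration $f_g:B\to A$ and a point $\pi(g)\in B$. The product is given by
\[
 f_{gg'}=f_g+\pi(g)\cdot f_{g'},\qquad \pi(gg')=\pi(g)\pi(g'),
\]
where $(x\cdot f)(y)=f(x^{-1}y)$. A lamp is \emph{lit} if its value is nonzero. Fix a lamp group $\Gamma$ over $B$. We may assume that $A$ is finitely generated. Fix also $z\neq e$ in $\Gamma$ with $\pi(z)=e$.

The \emph{value} of a word $\omega=s_1\dotsm s_t$ in $S$ is the corresponding element of $\Gamma$, and $|\omega|=t$. Its \emph{positions} are the points $\pi(s_1\dotsm s_j)$ for $0\leq j\leq t$. Positions of a subword always refer to the whole word. Inserting a shortest word for $z$ at a position $y$ adds $y\cdot f_z$ to the configuration, and has no other effect on the value. We call this \emph{inserting $z$ at $y$}.

We give $B$ the word distance of $\pi(S)$, except in Sections~\ref{sec:dense} and~\ref{sec:Zd}, where we use the sup norm of $\Z^d$. Balls in $B$ are denoted by $\Ball(x,\rho)$. Choose an integer $r\geq1$ such that $\Ball(e,r)$ contains $\pi(g)$ and $\Supp f_g$ for all $g\in S\cup\Supp\mu\cup\{z\}$. A subset of $B$ is \emph{separated} if its points are at mutual distances larger than $2r$. Insertions of $z$ at the points of a separated set change disjoint sets of lamps. The group $B$ is a finite union of separated sets.

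The letters $C$ and $c$ denote positive constants, independent of the parameters introduced during the proofs. We write $H(\eta)$ for the entropy of a Bernoulli variable of parameter $\eta$, so that $H(\eta)\geq\eta\log(1/\eta)$.

\begin{lem}\label{lem:vB}
The growth rate $v_B$ of $(B,\pi(S))$ satisfies $v_B<v$. In particular, $v>0$.
\end{lem}
\begin{proof}
Lift each point of the sphere of radius $n$ in $B$ to a word of length $n$. This word has $j=\lfloor n/(2r+1)\rfloor$ separated positions. Insert $z$ at $\lfloor\eta j\rfloor$ of them. All the resulting elements are distinct, so
$(2r+1)(v-v_B)\geq H(\eta)-v|z|\eta$. The right side is positive for small $\eta$.
\end{proof}

\subsection{The random walk}
Replacing $\mu$ by a convolution power of $(\delta_e+\mu)/2$ multiplies $h$ and $\ell$ by the same factor. Before choosing $r$, we may thus arrange that $\Supp\mu$ contains $S\cup\{e,z\}$. For a small $\theta>0$, write
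\[
 \mu=\theta\,\frac{\delta_e+\delta_z}{2}+(1-\theta)\mu',\qquad \Supp\mu'=\Supp\mu.
\]
With probability $\theta$ a step is a \emph{coin step}, equal to $e$ or $z$ according to a fair coin. Otherwise it is an \emph{ordinary step}, of law $\mu'$. The \emph{skeleton} records which steps are coin steps, and the values of the ordinary steps. It determines the positions $W_j=\pi(X_j)$, and the coins are independent of it. We extend the walk to negative times, with independent increments $X_{j-1}^{-1}X_j$ of law $\mu$.

For each element of $\Gamma$ we fix a geodesic word. The one representing $X_n$ is denoted by $w$.

\subsection{The entropy}
If $q\geq0$ has total mass at most $1$, then $H(Z)\leq\E(-\log q(Z))$. We refer to $-\log q(Z)$ as the \emph{cost} of describing $Z$. Since $\sum_g e^{-(v+\epsilon)|g|}<\infty$, a random sequence $(Y_1,\dotsc,Y_t)$ in $\Gamma$, of random length $t\geq1$, satisfies
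\begin{equation}\label{eq:seq}
 H(Y_1,\dotsc,Y_t)\leq(v+\epsilon)\,\E\sum_j|Y_j|+C_\epsilon\E t.
\end{equation}
Let $Z$ be a random subset of a finite set $D$ determined by a random variable $Y$. If $\E|Z|=m>0$ and $\E|D|\leq M$, then
\begin{equation}\label{eq:subset}
 H(Z\mid Y)\leq m\log(eM/m).
\end{equation}
Indeed, take $q(Z)=t^{|Z|}(1+t)^{-|D|}$ with $t=m/M$.

\subsection{A criterion for local modifications}
A \emph{pattern} consists of integers $0<t_0<T$ and an event $\boE$ of probability $p>0$. Block number $i$ consists of the steps $iT+1,\dotsc,(i+1)T$. Its \emph{center} is $x_i=W_{iT+t_0}$, and $\boE_i$ is the event $\boE$ shifted in time by $iT$.

Let $n$ be a multiple of $T$. A \emph{selection} is a random subset $I$ of $\{0\leq i<n/T:\boE_i\text{ holds}\}$ such that
\[
 m=\E|I|\geq \frac{pn}{3T}.
\]
Given random objects $Z_i$ defined for $i\in I$, we write $Z_*$ for a variable of law $m^{-1}\E\sum_{i\in I}\delta_{Z_i}$. When several starred variables occur together, their joint law is defined in the same way.

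\begin{lem}\label{lem:surgery}
Assume that $h=\ell v$. Fix a pattern and finite sets $U,U_0\subset B$. Let $I$ be a selection for which the sets $x_iU_0$, $i\in I$, are at mutual distances larger than $2r$. Let $\omega$ be a random word of length at most $Cn$, with value $Y$, such that:
\begin{enumerate}
\item $\pi(Y)=\pi(X_n)$, and $f_Y=f_{X_n}$ outside $\bigcup_{i\in I}x_iU$;
\item for each $i\in I$, the word $\omega$ has a position in $x_iU_0$.
\end{enumerate}
Let $\xi_i$ be the restriction of $x_i^{-1}\cdot f_{X_n}$ to $U$. If $n$ is large enough, then
\begin{equation}\label{eq:surgery}
 v\,\E(|X_n|-|\omega|)+H(Y\mid X_n)\leq m\Bigl(H(\xi_*)+\log\frac{C'T|U_0|}{p}\Bigr),
\end{equation}
where $C'$ does not depend on the pattern, on $U$ or on $U_0$.
\end{lem}
\begin{proof}
For $i\in I$, mark a position $y_i\in x_iU_0$ of $\omega$. If $Y$ has no lit lamp in $\Ball(y_i,r)$, insert $z$ at $y_i$. The resulting element $Y'$ satisfies $H(Y')\leq v\E|\omega|+Cm+o(n)$, by~\eqref{eq:seq}. The marks belong to the $r$-neighborhood of $\Supp f_{Y'}$, which has at most $Cn$ points. By~\eqref{eq:subset}, the set of marks has entropy at most $m\log(CT/p)$ given $Y'$.

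For each mark, describe whether $z$ was inserted, the point $x_i^{-1}y_i\in U_0$, and $\xi_i$. For the last item we use the law of $\xi_*$. The expected total cost is $m(\log 2|U_0|+H(\xi_*))$. These data determine both $Y$ and $X_n$. Therefore
\[
 H(X_n)+H(Y\mid X_n)\leq v\E|\omega|+m\bigl(H(\xi_*)+\log(CT|U_0|/p)\bigr)+o(n).
\]
Finally, $H(X_n)=v\E|X_n|+o(n)$ by assumption, and the errors $o(n)$ are eventually smaller than $m$.
\end{proof}

\section{Entropy of dense configurations}\label{sec:dense}

In this section $B=\Z^d$ with $d\geq3$. For a large integer $R$, put $V=R^d$ and $Q_a=[-aR,aR]^d\cap\Z^d$. A random configuration $f$ is \emph{$\kappa$-dense} if
\begin{equation}\label{eq:dense}
 \Pbb\bigl(|\Supp f\cap D|<\kappa|D|\bigr)\leq3e^{-\kappa|D|}\qquad\text{for every }D\subset Q_{1/8}.
\end{equation}

\begin{prop}\label{prop:dense}
For every $\kappa>0$ there exists $\delta>0$ such that the following holds for large $R$. Let $\omega$ be a random word of bounded length, with positions in $Q_6$ and value $g$. Assume that $f_g$ differs from a $\kappa$-dense configuration $f$ at no more than $\delta V$ points of $Q_{1/8}$. Then
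\[
 H(g)\leq v\E|\omega|-\delta V.
\]
\end{prop}

The idea is to cut $\omega$ into pieces and to erase a few of them. If $\omega$ is efficient, erasing a piece saves about as much length as it loses information. But it also leaves a hole, which is easily recognized in a dense configuration, and the location of the hole is new information. We first have to show that the pieces are almost disjoint.

\begin{proof}
Suppose that there are counterexamples with $R\to\infty$ and $\delta\to0$. Then
\begin{equation}\label{eq:efficient}
 H(g)\geq v\E|\omega|-o(V),
\end{equation}
and $f_g$ and $f$ differ at $o(V)$ points of $Q_{1/8}$. Replacing $\omega$ by a shortest word with value $g$ and positions in $Q_6$, we may assume that $\omega$ is a function of $g$. Constants may depend on $\kappa$.

For a configuration $\phi$, let $\|\phi\|$ be the sum of the lengths of its values, for a word length on $A$. If $A$ has rank $k$ and $0<t<1/2$, the sum of $t^{(k+1)|\Supp\phi|}e^{-t\|\phi\|}$ over the configurations supported in $Q_7$ is at most $e^{CtV}$. Hence any random configuration supported in $Q_7$ satisfies
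\begin{equation}\label{eq:config}
 H(\phi)\leq C\log(1/t)\,\E|\Supp\phi|+t\,\E\|\phi\|+CtV.
\end{equation}
As $\|f_g\|\leq C|\omega|$, a small fixed $t$ gives $H(g)\leq CV+(v/2)\E|\omega|$. With~\eqref{eq:efficient}, we get
\begin{equation}\label{eq:length}
 \E|\omega|\leq CV.
\end{equation}

We use two integers $K$ and $L$, chosen in this order, and $R$ is large with respect to both. We write $\epsilon_K$ for quantities that depend only on $K$ and tend to $0$ as $K\to\infty$. We write $\epsilon_L$ for quantities that depend on $K$ and $L$, and tend to $0$ as $L\to\infty$ for fixed $K$.

Partition $\Z^d$ into a grid of cubes of side $K$, called \emph{cells}. Cut $\omega$ into consecutive \emph{pieces} of $L$ letters, the last one possibly shorter. A piece \emph{visits} the cells that contain its positions. A cell is \emph{shared} if at least two pieces visit it. It is a \emph{private} cell of a piece if this piece is the only one to visit it.

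\medskip
\emph{Step 1. The expected number of shared cells is at most $\epsilon_LV$.}

Choose, as a function of $g$, a family $\mathcal F$ of pairwise non-adjacent shared cells containing at least a proportion $2^{-d}$ of all shared cells. For each cell of $\mathcal F$, choose two pieces visiting it, and a position $y$ of the first one in the cell. Independently for each cell, with probability $\eta$, do the following. Insert $z$ at $y$ in the first piece. In the second piece, insert a conjugate of $z^{-1}$, of length at most $CK$, that subtracts $y\cdot f_z$. As $A$ is abelian, the value of the whole word is still $g$.

Let $P$ be the sequence of values of the modified pieces. It determines $g$, hence the original pieces. It then determines the random choices, since the points $y$ are separated. Applying~\eqref{eq:seq} to $P$ and using~\eqref{eq:length}, we obtain
\[
 H(g)+H(\eta)\,\E|\mathcal F|=H(P)\leq v\E|\omega|+CK\eta\,\E|\mathcal F|+\epsilon_LV.
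\]
Choose $\eta$, depending on $K$, with $H(\eta)\geq2CK\eta$. The claim follows from~\eqref{eq:efficient}.

\medskip
\emph{Step 2. The expected number of letters that start from a position in a shared cell is at most $(\epsilon_K+\epsilon_L)V$.}

For this step only, cut $\omega$ into subwords of $K$ letters. Call a subword bad if it has a position in a shared cell. Let $\tau$ be the total length of the bad subwords, and $\phi$ their total contribution to $f_g$. The support of $\phi$ lies within $CK$ of the shared cells. Thus $\E|\Supp\phi|\leq\epsilon_LV$, while $\E\|\phi\|\leq CV$. By~\eqref{eq:config}, $H(\phi)\leq\epsilon_LV$.

To describe $g$, it suffices to give $\phi$ and to list the subwords, recording only the displacement of each bad one, and the value of each other one. A displacement costs $C\log K$. As in~\eqref{eq:seq}, this gives
\[
 H(g)\leq v\,\E(|\omega|-\tau)+(\epsilon_K+\epsilon_L)V.
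\]
By~\eqref{eq:efficient}, $\E\tau\leq(\epsilon_K+\epsilon_L)V$, which proves the claim.

\medskip
\emph{Step 3. Many pieces can be erased.}

The \emph{shortcut} of a piece is the word obtained by scanning it as follows. From a position in a shared cell, copy the next letter. From a position in a private cell, go directly to the last position of the piece in that cell, then copy the next letter, if there is one. The direct move uses at most $CK$ letters and stays within a bounded distance of the cell. The shortcut has the same endpoints as the piece.

Each private cell is treated once, and there are at most $CV/K^d$ of them. By Step 2, the shortcuts have expected total length at most $(\epsilon_K+\epsilon_L)V$.

Call a cell contained in $Q_{1/8}$ \emph{sparse} for a configuration if it contains fewer than $\kappa K^d/2$ lit lamps. Call it \emph{full} if it is private and contains at least $\kappa K^d$ lit lamps of $f_g$. Suppose that some pieces are replaced by their shortcuts. In a private cell of a replaced piece, at most $CK^{d-1}$ lamps remain lit. In a private cell of any other piece, at most $CK^{d-1}$ lamps change. Hence, for large $K$,
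\begin{equation}\label{eq:hole}
 \text{a full cell becomes sparse if and only if its piece is replaced.}
\end{equation}

A cell with $\kappa K^d$ lit lamps of $f_g$ contains the starting positions of at least $cK^d$ letters. In particular it is visited, and a piece has at most $CL/K^d$ full cells. By~\eqref{eq:dense} and Step 1, the expected number of full cells is at least $cV/K^d$. The expected number of pieces is at most $CV/L$. So there is $a>0$, independent of $K$ and $L$, such that the expected number of pieces with at least $aL/K^d$ full cells is at least $2aV/L$.

Call a piece \emph{good} if it has $L$ letters, at least $aL/K^d$ full cells, and a shortcut of length at most $\epsilon_KL$. By Markov's inequality, for a suitable $\epsilon_K$ and for large $K$ and $L$, the expected number of good pieces is at least $aV/L$.

\medskip
\emph{Step 4. Erasing pieces gives a contradiction.}

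Put $b=\kappa a/2$ and $\eta=e^{-bL}$. Replace each good piece by its shortcut, independently with probability $\eta$. Let $g'$ be the value of the new word, and $m$ the expected number of replaced pieces. Then $m\geq a\eta V/L$. By~\eqref{eq:hole}, the pair $(g,g')$ determines which pieces were replaced. Together with~\eqref{eq:seq}, this gives
\begin{equation}\label{eq:gain}
 H(g'\mid g)\geq mbL,\qquad H(g')\leq v\E|\omega|-v(1-\epsilon_K)mL+o(V).
\end{equation}

We now bound $H(g\mid g')$. Two cells are adjacent if they touch, possibly at a corner. A piece visits a connected family of at most $C_1L/K$ cells. Call a cell \emph{suspect} for a configuration if it belongs to a connected family of at most $C_1L/K$ cells, at least $aL/K^d$ of which are sparse. By~\eqref{eq:hole}, the full cells of a replaced piece are suspect for $f_{g'}$.

For a given cell, there are at most $e^{CL/K}$ ways to choose such a family and a subfamily of it. Apply~\eqref{eq:dense} to the union of the subfamily. The probability that the cell is suspect for $f$ is at most $3e^{CL/K-\kappa aL}$, which is at most $3\eta$ for large $K$. Only cells within $CL$ of $Q_{1/8}$ can be suspect. In $Q_{1/8}$, the configurations $f_{g'}$ and $f$ differ only at $o(V)$ points and within $CL$ of the replaced pieces. So the expected number of suspect cells for $f_{g'}$ is at most
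\[
 C\eta V+o(V)+CL^dm\leq CL^dm.
\]

Choose one full cell in each replaced piece. By~\eqref{eq:subset}, this set of cells has entropy at most $Cm\log L$ given $g'$. For each of these cells, describe the starting position of its piece, the value of the piece, and the value of its shortcut. This costs at most $C\log L+\log\beta(L)+C\epsilon_KL$, and allows us to recover $g$. Hence
\[
 H(g\mid g')\leq(v+\epsilon_K+\epsilon_L)mL.
\]
Combining this with~\eqref{eq:gain}, we find
\[
 H(g)=H(g')+H(g\mid g')-H(g'\mid g)\leq v\E|\omega|-(b-\epsilon_K-\epsilon_L)mL+o(V).
\]
Fix $K$, and then $L$, so that the parenthesis is at least $b/2$. As $mL\geq a\eta V$, this contradicts~\eqref{eq:efficient}.
\end{proof}

\section{Strictness for lamp groups over $\Z^d$}\label{sec:Zd}

We prove Theorem~\ref{thm:Zd}. If $d\leq2$, the walk $W_j$ is recurrent, so $X_j$ returns infinitely often to the abelian subgroup $\ker\pi$. Its Poisson boundary is then trivial and $h=0$, see~\cite{KV}. The result follows since $v>0$.

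From now on $d\geq3$, and we assume by contradiction that $h=\ell v$. We keep the notation $V$ and $Q_a$. For $u\in\Z^d$, fix a \emph{connector}: a word in $S$ with displacement $u$ and length at most $C\|u\|$, whose positions stay within a bounded distance of the segment $[0,u]$.

\subsection{Construction of the pattern}

\begin{lem}\label{lem:patternZd}
For large $R$ there is a pattern, depending only on the skeleton, with $V\leq T\leq V^2$ and $p\geq e^{-o(V)}$, which has the following properties. On $\boE$, with $x=W_{t_0}$:
\begin{enumerate}
\item $W_j\notin x+Q_{20}$ for all $j\leq0$ and all $j\geq T$;
\item the block consists of a fixed initial word of length $t_0$, a middle part that goes from $x$ to $x$ and changes lamps only in $x+Q_1$, and a fixed final word;
\item the block contains a coin step at every point of $x+Q_{1/4}$.
\end{enumerate}
\end{lem}
\begin{proof}
We start with the middle part, taking its starting point as origin. Put $t=\lfloor R^{3/2}\rfloor$ and $J=\lfloor R^{d-5/4}\rfloor$. By Hoeffding's inequality, a stretch of $t$ steps started at $0$ stays in $Q_{1/4}$, except with probability $Ce^{-c\sqrt R}$. By transience, a given step is, with probability at least $c$, a coin step at a point that is never visited afterwards. So the expected number of points of $Q_{1/4}$ at which the stretch makes a coin step is at least $ct$.

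Run $J$ independent stretches from independent uniform points $u_1,\dotsc,u_J$ of $Q_{1/2}$. A given point of $Q_{1/4}$ receives no coin step with probability at most $(1-ct/V)^J\leq e^{-cR^{1/4}}$. We can therefore fix $u_1,\dotsc,u_J$ so that, with probability at least $1/2$, all the stretches stay in $Q_{3/4}$ and every point of $Q_{1/4}$ receives a coin step.

We join the origin to $u_1$, the end of each stretch to the start of the next one, and the end of the last one to the origin. Each junction consists of exactly $\lceil CR\rceil$ prescribed ordinary steps, forming a connector padded with steps equal to $e$. Given the stretches, all the junctions occur with probability at least $e^{-CRJ}=e^{-o(V)}$.

For the initial and final words, we prescribe ordinary steps forming a connector whose displacement has norm $\lfloor R^{5/2}\rfloor$. This has probability at least $e^{-CR^{5/2}}=e^{-o(V)}$.

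It remains to see that a walk started at distance $\lfloor R^{5/2}\rfloor$ from the origin hits $Q_{20}$ with probability $o(1)$. Before time $R^{19/4}$, this follows from Hoeffding's inequality. Since $\sup_y\Pbb(W_j=y)\leq Cj^{-d/2}$, the expected number of visits to $Q_{21}$ after that time is at most $CR^{d+(19/4)(1-d/2)}\leq CR^{5/8}$. A visit to $Q_{20}$ is followed by at least $cR$ visits to $Q_{21}$, so it has probability at most $CR^{-3/8}$. Applying this to the past and to the future of the block, we see that (1) has conditional probability at least $1/2$.
\end{proof}

Let $n$ be a large multiple of $T$. On $\boE_i$, the lamps of $X_n$ in $x_i+Q_7$ come from block $i$ only. Outside $x_i+Q_1$, they form a translate of a fixed configuration. The endpoints of $w$, and the centers of the other blocks, lie outside $x_i+Q_{20}$.

There is $\kappa>0$, independent of $R$, such that
\begin{equation}\label{eq:walkdense}
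 \Pbb\bigl(|\Supp f_{X_n}\cap(x_i+D)|<\kappa|D|\bigm|\boE_i\bigr)\leq e^{-\kappa|D|}\qquad\text{for every }D\subset Q_{1/8}.
\end{equation}
To see this, fix $y_0\in\Supp f_z$ and a separated set $D'\subset D$ with $|D'|\geq c|D|$. For each $y\in D'$, choose a coin step at $x_i+y-y_0$. Condition on the skeleton and on all the other coins. The lamps at the points of $x_i+D'$ are then independent, and each is lit with probability at least $1/2$. Hoeffding's inequality gives~\eqref{eq:walkdense}.

On $\boE_i$, a \emph{passage} is a maximal subword of $w$ whose first and last positions are in $x_i+Q_2$, and all of whose positions are in $x_i+Q_5$. The passages are disjoint, and they contain every letter of $w$ that changes a lamp in $x_i+Q_1$. Let $k_i$ be their number. By~\eqref{eq:walkdense}, $\Pbb(k_i=0\mid\boE_i)\leq1/3$.

Let $\gamma>0$ be a small constant, to be chosen in the next paragraph. At least one of the sets
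\[
 \{i:\boE_i\text{ holds and }1\leq k_i\leq\gamma R^{d-1}\},\qquad
 \{i:\boE_i\text{ holds and }k_i>\gamma R^{d-1}\}
\]
is a selection. Call it $I$. In both cases we apply Lemma~\ref{lem:surgery} with $U_0=Q_2$, so that the logarithm in~\eqref{eq:surgery} is $o(V)$.

\subsection{The case of few passages}
For $i\in I$, let $\tau_i$ be the total length of the passages. Replace each passage by a connector with the same endpoints. These connectors have total length at most $Ck_iR\leq C\gamma V$. Lemma~\ref{lem:surgery}, with $U=Q_6$, gives
\begin{equation}\label{eq:few1}
 v\E\tau_*\leq H(\xi_*)+C\gamma V+o(V).
\end{equation}

On the other hand, form a word $\omega_i$ that starts from $x_i$ and runs through the passages in order, using connectors to reach each of them. Take $x_i$ as origin. This word has positions in $Q_6$ and length at most $\tau_i+C\gamma V$. On $Q_1$, its configuration is the sum of $\xi_i$ and of the contribution of the connectors. That contribution involves at most $C\gamma V$ lamps.

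By~\eqref{eq:walkdense} and the definition of a selection, $\xi_*$ is $\kappa$-dense. Let $\delta$ be given by Proposition~\ref{prop:dense}. If $C\gamma\leq\delta$, the proposition applies to $\omega_*$. Moreover, $\xi_*$ is determined by the value of $\omega_*$ and by the endpoints of the connectors, which cost $O(R^{d-1}\log R)=o(V)$. Thus
\[
 H(\xi_*)\leq v\E\tau_*+C\gamma V-\delta V+o(V).
\]
We fix $\gamma$ small enough that this contradicts~\eqref{eq:few1} for large $R$.

\subsection{The case of many passages}
After each passage, the positions of $w$ leave $x_i+Q_5$ before the next passage begins or the word ends. So there are $k_i$ disjoint subwords, which we call \emph{crossings}, with positions in $x_i+(Q_4\setminus Q_3)$, each having at least $j=\lfloor R/(2r)\rfloor$ distinct positions. Let $\alpha\in(0,1/2)$ be small. Keep
\[
 k=\lfloor\min(\gamma,\alpha^d/2)R^{d-1}\rfloor
\]
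crossings, and $j$ distinct positions in each of them.

We translate these crossings one after the other, by vectors of $Q_\alpha$. At any stage, the kept positions already translated number at most $kj\leq|Q_\alpha|/2$. By averaging over $u\in Q_\alpha$, we can choose the next vector so that at least half of the $j$ translated positions are new. In the end, the translated positions contain a separated set $D_i$ with $|D_i|\geq ckR$, where $c$ does not depend on $\alpha$.

To translate a crossing by $u$, insert a connector of displacement $u$ before it, and one of displacement $-u$ after it. The rest of the word is unaffected, and the length increases by at most $C\alpha kR$ for each $i\in I$. Then insert $z$ at each point of each $D_i$, independently with probability $\eta$. Here $\eta$ is a constant such that $H(\eta)-v|z|\eta\geq\eta$.

Let $Y$ be the value of the resulting word $\omega$. Given the trajectory of the walk, different insertions give different values. Hence $H(Y\mid X_n)\geq H(\eta)\,\E\sum_{i\in I}|D_i|$. The left side of~\eqref{eq:surgery} is therefore at least
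\[
 m\,(c\eta-C\alpha)\,kR.
\]
For a small enough fixed $\alpha$, this is at least a positive constant times $mV$.

All the lamps we changed lie in the sets $x_i+U$ with $U=Q_6\setminus Q_1$. For this $U$, the configuration $\xi_*$ is deterministic, so the right side of~\eqref{eq:surgery} is $m\cdot o(V)$. This is a contradiction for large $R$, and Theorem~\ref{thm:Zd} is proved. \qed

\section{Strictness over bases of exponential growth}\label{sec:exp}

In this section $B$ has exponential growth and carries the word distance $d$ of $\pi(S)$. Consecutive positions of a word are at distance at most $1$.

\subsection{Growth of balls}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The lower bound follows from submultiplicativity. For the upper bound, put $D=\lceil C_0\log n\rceil$, where $C_0$ is a large constant. An element $g$ with $|g|\leq n$ is \emph{tight} if every position of its chosen geodesic word is within $D$ of $\Supp f_g$. We claim that, for large $n$, at least half of the elements of the ball are tight.

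Suppose that $g$ is not tight, and choose a position $y$ such that $\Ball(y,D)$ contains no lit lamp. If all the positions lie in $\Ball(y,D-r)$, then $f_g=0$ and $d(e,\pi(g))\leq2D$. There are polynomially many such elements, which is negligible since $v>0$.

Otherwise, put $j=\lfloor(D-r)/(2r+1)\rfloor$ and choose positions $y_1,\dotsc,y_j$ with $d(y,y_i)=(2r+1)i$. Insert $z$ at $y$, and at $k=\lfloor\eta j\rfloor$ of the points $y_i$. There are $\binom jk\geq\eta^{-k}$ ways to do so, and the result $g'$ has length at most $n+(k+1)|z|$. The point $y$ is within $r$ of $\Supp f_{g'}$, so it can take at most $Cn$ values given $g'$. Erasing the lamps of $g'$ in $\Ball(y,D)$ gives back $g$, and then the chosen subset. The number of such elements $g$ is therefore at most
\[
 Cn\,\eta^k\beta(n+(k+1)|z|)\leq Cn\,\beta(n)\bigl(\eta\,\beta(|z|)\bigr)^k.
\]
Take $\eta=1/(2\beta(|z|))$, and then $C_0$ large. This proves the claim.

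Let $g$ and $g'$ be tight. Call $b\in B$ forbidden if $d(y,\pi(g)by')\leq10D$ for some position $y$ of $g$ and some position $y'$ of $g'$. At most $(n+1)^2|\Ball(e,10D)|\leq n^C$ points are forbidden. By exponential growth, some $b\in\Ball(e,C\log n)$ is not. Let $\hat b\in\Gamma$ be a lift of $b$ of the same length, fixed once and for all. One of the two elements $g\hat bg'$ and $gz\hat bg'$ has a lit lamp within $r$ of $\pi(g)$. Call it $P$.

Given $P$, there are at most $n^C$ possibilities for $\pi(g)$, for $b$, and for the choice between the two products. From these data we recover the configuration $f_g+(\pi(g)b)\cdot f_{g'}$. Since $g$ is tight, the set $\Supp f_g\cup\{\pi(g)\}$ is connected by steps of length at most $3D$. It is at distance more than $3D$ from the support of the second term. So we recover $f_g$, and then $g$ and $g'$. It follows that
\[
 \beta(n)^2/4\leq n^C\beta(2n+C\log n)\leq n^{C'}\beta(2n).
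\]
Thus $\frac1n\log\beta(n)\leq\frac1{2n}\log\beta(2n)+C\frac{\log n}{n}$ for large $n$. Applying this to $n,2n,4n,\dotsc$ and summing, we obtain $\log\beta(n)\leq vn+C\log n$.
\end{proof}

\subsection{Construction of the pattern}
We now work under the assumptions of Theorem~\ref{thm:exp}, with $z$ of infinite order. We assume by contradiction that $h=\ell v$. We first show that the walk can leave a ball for good in linear time, at a small exponential cost.

\begin{lem}\label{lem:escape}
For every $\epsilon>0$ there is an integer $M$ such that, for all large integers $\rho$,
\[
 \Pbb\bigl(d(e,W_j)>3\rho\text{ for all }j\geq M\rho\bigr)\geq e^{-\epsilon\rho}.
\]
\end{lem}
\begin{proof}
Let $\chi:B\to\Z$ be a surjective homomorphism, with $|\chi(b)|\leq C_\chi d(e,b)$. Then $\chi(W_j)$ is a nontrivial symmetric walk with bounded steps. By Cram\'er's theorem, $\chi(W_{M\rho})>3C_\chi\rho$ with probability at least $e^{-C\rho/M}$, if $M$ and then $\rho$ are large. With conditional probability at least $c\rho^{-2}$, the walk $\chi(W_j)$ does not go below $\chi(W_{M\rho})$ during the next $\rho^4$ steps~\cite[Chapter XII]{Fel}.

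As $B$ has exponential growth, Varopoulos' bound gives $\sup_b\Pbb(W_j=b)\leq Ce^{-cj^{1/3}}$, see~\cite[\S14]{Woe}. So the probability of visiting $\Ball(e,3\rho)$ after time $\rho^4$ is at most $e^{C\rho-c\rho^{4/3}}$, which is negligible. It remains to take $M>2C/\epsilon$.
\end{proof}

Choose $y_0\in B$ and a homomorphism $\psi:A\to\Z$ with $\psi(f_z(y_0))\neq0$. For a finite set $D\subset B$, put
\[
 \Psi_D(f)=\sum_{y\in D}\psi(f(yy_0)).
\]
A letter, or a step of the walk, changes $\Psi_D$ by at most a constant independent of $D$.

\begin{lem}\label{lem:heavy}
There is a constant $C_2$ with the following property. For every small $\delta>0$, there are $r_0$ and arbitrarily large integers $T_0$ such that, for some $D\subset\Ball(e,r_0-3r)$, the event
\[
 W_{T_0}=e,\qquad W_j\in\Ball(e,r_0)\text{ for }0\leq j\leq T_0,\qquad |\Psi_D(f_{X_{T_0}})|\geq2\delta T_0
\]
has probability at least $e^{-C_2\delta^2T_0}$.
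\end{lem}
\begin{proof}
The group $B$ is amenable and $\mu$ is symmetric. By Kesten's theorem~\cite{Kes59}, there is $t$ with $\Pbb(W_t=e)\geq e^{-\delta^2t}$. Put $r_0=rt+3r$, and let $T_0$ be a large multiple of $t$. With probability at least $e^{-\delta^2T_0}$, the walk $W_j$ is at $e$ at all multiples of $t$ up to $T_0$. It then stays in $\Ball(e,rt)$.

The probability of having fewer than $\theta T_0/2$ coin steps is at most $e^{-cT_0}$, which is negligible for small $\delta$. The ball $\Ball(e,rt)$ is a union of at most $C$ separated sets. Hence there is a separated subset $D$ of this ball such that, with probability at least $ce^{-\delta^2T_0}$, the returns occur and $k\geq cT_0$ coin steps take place at points of $D$. This event depends only on the skeleton.

Condition on such a skeleton and on the coins outside $D$. Since $D$ is separated, each of the $k$ remaining coins adds either $0$ or $\psi(f_z(y_0))$ to $\Psi_D$. A binomial variable with parameters $(k,1/2)$ deviates from its mean by $2\delta T_0$, in either prescribed direction, with probability at least $e^{-C\delta^2T_0}$. One of the two directions gives $|\Psi_D|\geq2\delta T_0$.
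\end{proof}

We choose the parameters in the following order. Let $C_3$ be the constant, depending only on $\Gamma$, $S$ and $\mu$, that is specified in Paragraph~\ref{subsec:many}. Let $M$ be given by Lemma~\ref{lem:escape} for $\epsilon=1/(8C_3)$. Take $\delta$ small, and then $T_0$ large, as in Lemma~\ref{lem:heavy}. Put
\[
 \rho=\lceil4C_2C_3\delta^2T_0\rceil,\qquad t_0=M\rho,\qquad T=T_0+2M\rho.
\]
The pattern $\boE$ requires that the $T_0$ steps following time $t_0$ realize the event of Lemma~\ref{lem:heavy}, and that $d(W_{t_0},W_j)>3\rho$ for all $j\leq0$ and all $j\geq T$. By independence, and by symmetry for the past, $p\geq e^{-C_2\delta^2T_0-2\epsilon\rho}$. Thus
\begin{equation}\label{eq:rho}
 \log(1/p)\leq\frac{\rho}{2C_3},\qquad M\rho\leq C\delta^2T_0,
\end{equation}
with $C$ independent of $\delta$.

Let $n$ be a large multiple of $T$, and put $U=\Ball(e,\rho+r)$. On $\boE_i$, the endpoints of $w$ and the centers of the other blocks are at distance more than $3\rho$ from $x_i$. The restriction $\xi_i$ of $x_i^{-1}\cdot f_{X_n}$ to $U$ depends only on block $i$. The product of the $T_0$ middle steps takes a number of values that is polynomial in $T_0$, since $A$ is abelian and $r_0$ is fixed. The other $2M\rho$ steps take at most $e^{CM\rho}$ values. So, for large $T_0$,
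\begin{equation}\label{eq:content}
 \xi_i\text{ belongs to a fixed set of cardinality at most }e^{C\delta^2T_0}.
\end{equation}
Moreover, $|\Psi_D(\xi_i)|\geq2\delta T_0-CM\rho\geq\delta T_0$ for small $\delta$. It follows that at least $c_1\delta T_0$ letters of $w$ have both their positions in $\Ball(x_i,r_0)$, where $c_1>0$ is independent of $\delta$.

On $\boE_i$, a \emph{visit} is a maximal subword of $w$ whose positions all lie in $\Ball(x_i,\rho)$, and which has a position in $\Ball(x_i,r_0)$. Let $k_i\geq1$ be the number of visits, and put $k_0=c_1\delta T_0/(4r_0)$. At least one of the sets
\[
 \{i:\boE_i\text{ holds and }k_i\leq k_0\},\qquad \{i:\boE_i\text{ holds and }k_i>k_0\}
\]
is a selection. Call it $I$.

\subsection{The case of few visits}
In each visit associated to an index $i\in I$, consider the part between the first and the last position in $\Ball(x_i,r_0)$. Replace it by a word of length at most $2r_0$ with the same endpoints. For each $i\in I$, this shortens $w$ by at least $c_1\delta T_0-2r_0k_0=c_1\delta T_0/2$. Only lamps in $x_iU$ change.

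Apply Lemma~\ref{lem:surgery} with $U_0=\Ball(e,r_0)$. By~\eqref{eq:rho} and~\eqref{eq:content}, we get $vc_1\delta T_0/2\leq C\delta^2T_0$ for large $T_0$. We fix $\delta$ small enough that this is false.

\subsection{The case of many visits}\label{subsec:many}
Let $K=\sum_{i\in I}k_i$, so that $\E K\geq k_0m$. Cut $w$ into $2K+1$ consecutive segments: the $K$ visits associated to indices in $I$, and the $K+1$ remaining segments. Let $l_1,\dotsc,l_{2K+1}$ be their lengths. A visit starts and ends at distance $\rho$ from its center, so its length is at least $2(\rho-r_0)\geq\rho$.

By Lemma~\ref{lem:vB}, we can fix $v_1$ with $v_B<v_1<v$. We describe $X_n$ by going through the segments in order.
\begin{itemize}
\item For a remaining segment, give its length $l$ and its value in $\Gamma$. By Theorem~\ref{thm:growth}, this costs at most $vl+C\log(l+2)$.
\item For a visit, give its length $l$ and only the image of its value in $B$. This costs at most $v_1l+C\log(l+2)$.
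\item For the first visit associated to each $i\in I$, give also $x_i$ and $\xi_i$. As $x_i$ is within $\rho$ of the current position, this costs at most $CT_0$, by~\eqref{eq:rho} and~\eqref{eq:content}.
\end{itemize}
Indicating the first visits and the last segment adds a bounded cost per segment. These data determine $\pi(X_n)$ and the starting position of every segment. The lamps outside $\bigcup_{i\in I}x_iU$ come from the remaining segments only, and the others are given by the $\xi_i$. Hence
\begin{equation}\label{eq:cut}
 H(X_n)\leq v\E|X_n|-(v-v_1)\rho\,\E K+C\,\E\sum_j\log(l_j+2)+CT_0m.
\end{equation}

The lengths $l_j$ add up to at most $Cn$. Both the logarithm and the function $k\mapsto k\log(2+Cn/k)$ are concave, and $\E K\geq m\geq pn/(3T)$. So the third term in~\eqref{eq:cut} is at most $C_4\log(T/p)\,\E K$, where $C_4$ depends only on $\Gamma$, $S$ and $\mu$. We set $C_3=2C_4/(v-v_1)$. For large $T_0$, \eqref{eq:rho} gives $\log(T/p)\leq\rho/C_3$, and this term is at most $(v-v_1)\rho\,\E K/2$.

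Since $H(X_n)=v\E|X_n|+o(n)$, we conclude that, for large $n$,
\[
 \tfrac12(v-v_1)\,\rho\,k_0\leq CT_0.
\]
With $\delta$ and $r_0$ fixed, both $\rho$ and $k_0$ grow linearly with $T_0$. This is a contradiction for large $T_0$, and Theorem~\ref{thm:exp} is proved. \qed

\end{document}
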